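\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Nonlocal H\"ormander theorem]{An energy proof of the nonlocal H\"ormander theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,2)$ and
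$$
\cL f(x):=\mathrm{p.v.}\int_{\R^d}\frac{f(x+\sigma(x)z)-f(x)}{|z|^{d+\alpha}}\,\dif z+b(x)\cdot\nabla f(x).
$$
X.~Zhang proved by the Malliavin calculus that $\cL$ has an $L^1$-continuous heat kernel if the columns of $\sigma$ and their iterated brackets with $b$ span $\R^d$ at every point. He also proved that the kernel is smooth if $\sigma$ is constant, $b\in C_b^\infty$ and the spanning is uniform. We deduce both theorems from one elementary $L^2$ estimate. Its main step is to differentiate $\|Vu+\theta[b,V]u\|_{L^2}^2$ in time, where $V$ is a vector field, $u$ solves $\p_tu=\cL u$ and $\theta$ is small. The proof uses no Malliavin calculus, no Norris type lemma and no pseudo-differential calculus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
H\"ormander's theorem \cite{Ho} says that a degenerate diffusion has a smooth transition density when the Lie brackets of its vector fields supply the directions that the noise misses. It has analytic proofs \cite{Ho,Ko}, and probabilistic proofs that go back to Malliavin \cite{Ma}. This paper concerns its analogue for
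\begin{equation}\label{op}
\cL f(x):=\mathrm{p.v.}\int_{\R^d}\frac{f(x+\sigma(x)z)-f(x)}{|z|^{d+\alpha}}\,\dif z+b(x)\cdot\nabla f(x),\qquad \alpha\in(0,2),
\end{equation}
where $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are smooth and Lipschitz, and $\sigma$ may be singular. Fractional kinetic Fokker--Planck operators \cite{MX} are the basic example. The operator $\cL$ generates the solution of
\begin{equation}\label{sde}
\dif X_t(x)=b(X_t(x))\,\dif t+\sigma(X_{t-}(x))\,\dif L_t,\qquad X_0(x)=x,
\end{equation}
where $L$ is the symmetric pure jump L\'evy process with L\'evy measure $|z|^{-d-\alpha}\dif z$. We write $P_tf(x):=\E f(X_t(x))$.

Zhang \cite{Zh} established two H\"ormander type theorems for \eqref{op}. Our purpose is to give a short common proof of them.

\subsection{Main results}
Define matrices $B_j$ by
\begin{equation}\label{br}
B_1:=\sigma,\qquad B_{j+1}:=(b\cdot\nabla)B_j-(\nabla b)B_j .
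\end{equation}
The first result is \cite[Theorem 1.1]{Zh}.

\begin{theorem}\label{T1}
Suppose that $b$ and $\sigma$ are smooth with bounded first derivatives, and that every $x\in\R^d$ admits an $n=n(x)$ with
\begin{equation}\label{rank}
\mathrm{Rank}[B_1(x),\dots,B_n(x)]=d.
\end{equation}
Then $X_t(x)$ has a density $\rho_t(x,\cdot)$ for all $t>0$ and $x\in\R^d$, and $(t,x)\mapsto\rho_t(x,\cdot)$ is continuous from $(0,\infty)\times\R^d$ to $L^1(\R^d)$. In particular, $P_t$ is strong Feller. For $f\in C_b^2(\R^d)$,
\begin{equation}\label{fwd}
\p_t\int_{\R^d}f(y)\rho_t(x,y)\,\dif y=\int_{\R^d}\cL f(y)\rho_t(x,y)\,\dif y,
\end{equation}
provided that the last integral converges absolutely, and uniformly for $t$ in bounded intervals.
\end{theorem}

\begin{remark}
The proviso holds whenever $\cL f$ is bounded. This covers all $f\in C_c^2$, and all $f\in C_b^2$ if the coefficients are bounded. It is not written in \cite{Zh}, but some such condition is needed for \eqref{fwd} to make sense: the integral diverges for $d=\sigma=1$, $b(x)=x$, $\alpha\le1$ and $f=\sin$.
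\end{remark}

The second result is \cite[Theorem 1.3]{Zh}, with a supplement for unbounded drifts.

\begin{theorem}\label{T2}
Suppose that $\sigma$ is constant, $b\in C_b^\infty$, and there are $j_0\in\N$ and $\kappa>0$ such that
\begin{equation}\label{UH}
\sum_{j=1}^{j_0}|\xi B_j(x)|^2\ge\kappa|\xi|^2\quad\text{for all $x\in\R^d$ and all row vectors $\xi\in\R^d$.}
\end{equation}
Then $X_t(x)$ has a density $\rho_t(x,y)$ with the following properties.
\begin{enumerate}
\item[(i)] $\rho_t\in C_b^\infty(\R^d\times\R^d)$ for every $t>0$.
\item[(ii)] $\p_t\rho_t(x,y)=\cL\rho_t(\cdot,y)(x)$ for $t>0$, and $\rho_t(x,y)\to\delta_y(x)$ in distributions as $t\downarrow0$.
\item[(iii)] $\rho\in C^\infty((0,\infty)\times\R^d\times\R^d)$.
\end{enumerate}
For {\rm(i)} and {\rm(ii)}, the hypothesis $b\in C_b^\infty$ can be weakened to $\nabla b,B_2,\dots,B_{j_0+1}\in C_b^\infty$, which allows linear drifts.
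\end{theorem}

\begin{remark}\label{R2}
The abstract of \cite{Zh} and the proof in its Section~5 assume $b\in C_b^\infty$, as we do. The wording of \cite[Theorem 1.3]{Zh} could be read as asking only for $\nabla b\in C_b^\infty$. That reading is false: Example~\ref{E1} violates (i), and Example~\ref{E2}, in which $b$ is linear, violates (iii).
\end{remark}

\subsection{Arguments and related results}
The proofs in \cite{Zh} apply the Malliavin calculus to a subordinated Brownian motion, continuing \cite{Zh14,DPSZ}. For Theorem~\ref{T1} they show that the Malliavin matrix is invertible and invoke a criterion for convergence in variation of Wiener functionals. For Theorem~\ref{T2} they need all inverse moments of that matrix. These come from a version of the Komatsu--Takeuchi estimate \cite{KT}, a Norris type lemma for jump semimartingales (see also Cass \cite{Ca}). Large jumps then require a separate argument. The later papers \cite{SZ,Zh16,Zh17,HPZ} treat more general equations through Bismut's form of the Malliavin calculus, again by estimating a Malliavin matrix.

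We work instead with $u_t=P_tf$ in $L^2$. Normalise $\|f\|_{L^2}=1$ and put $\lambda=\|f\|_{H^1}$. For a bounded vector field $V$, the energy inequality gives $\|Vu_t\|_{L^2}\le C\lambda$. We improve this by a small power of $\lambda$, on average in time, first for the columns of $\sigma$ and then for one bracket after another. Under \eqref{UH} the result is
$$
\|P_tf\|_{H^1}\le Ct^{-j_0/2}\|f\|_{H^1}^{1-a}\|f\|_{L^2}^a\quad\text{for some }a>0.
$$
The semigroup property turns any such gain into smoothing of all orders, which gives Theorem~\ref{T2}. Theorem~\ref{T1} follows by comparing \eqref{sde}, for a short time, with an equation that satisfies \eqref{UH}.

The passage from $V$ to $[b,V]$ is Lemma~\ref{key}, which takes the place of the Norris type lemma. It is short because the jumps of size at most $\delta$ produce errors of relative size $\delta^{2-\alpha}$, while the remaining jumps form a bounded operator. It uses $\alpha<2$, and it does not reach the brackets between noise fields that are allowed in \cite{HPZ}.

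Several ideas are borrowed. Gaining a fraction of a derivative at each bracket is Kohn's scheme \cite{Ko}. Differentiating a functional that contains the mixed term $\la Vu,[b,V]u\ra$ is the method of H\'erau \cite{He} and Villani \cite{Vi}. H\'erau, Tonon and Tristani \cite{HTT} used it for the fractional Kolmogorov and linearised Boltzmann equations. Cutting the jumps at a level tied to the small parameter is done in \cite{Ca,Zh}. Interpolation is used to improve regularity in \cite{Zh16}, and cut-off coefficients are used in \cite{DPSZ}. The absorption step in Section~\ref{S3} is in the style of Nash \cite{Na}. Recently, Porretta and Redaelli \cite{PR} gave a different PDE approach, based on the maximum principle. It yields Lipschitz smoothing for local and nonlocal diffusions on a subspace under structure conditions on the drift, the main example being a triangular Jacobian. Our contribution is the commutator argument for general brackets and state dependent jumps, and the reduction of both theorems to it.

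\subsection{Layout and notations}
Section~\ref{S2} sets up the energy inequality, and Section~\ref{S3} proves the smoothing estimate. Sections~\ref{S4} and~\ref{S5} deduce Theorems~\ref{T1} and~\ref{T2}. Apart from basic facts on Lipschitz SDEs \cite[Chapter 6]{Ap}, we use only bounded perturbation of semigroups, Sobolev embedding and interpolation between Sobolev spaces.

\begin{itemize}
\item $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives, and $\cS$ is the Schwartz space. Functions are real valued.
\item $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\R^d)$, and $\|\cdot\|_s$ is the norm of the Sobolev space $H^s$. For integers $k\ge0$ we use $\la u,v\ra_k:=\sum_{|\beta|\le k}\la\p^\beta u,\p^\beta v\ra$.
\item A vector field $V$ is identified with the operator $V\cdot\nabla$, whose formal adjoint is $V^*=-V-\dv V$.
\item $D:=b\cdot\nabla$. If $V$ is a column of $B_j$, then $[D,V]=DV-VD$ is the corresponding column of $B_{j+1}$.
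\end{itemize}

\section{Preliminaries}\label{S2}

In Sections~\ref{S2} and~\ref{S3} the matrix $\sigma$ has size $d\times m$, and the process $L$ in \eqref{sde} is the symmetric pure jump L\'evy process in $\R^m$ with L\'evy measure
$$
\nu(\dif z):=1_{\{|z|<r\}}|z|^{-m-\alpha}\dif z .
$$
We make the following assumption.
\begin{enumerate}
\item[\textbf{(H)}] Condition \eqref{UH} holds and $\nabla b,B_1,\dots,B_{j_0+1}\in C_b^\infty$. Either $\sigma$ is constant and $r=\infty$, or $0<r\le1$ and $r\,\mathrm{Lip}(\sigma)\le\frac12$.
\end{enumerate}
For $|z|<r$, the map $\phi_z(x):=x+\sigma(x)z$ is then a diffeomorphism with $|\nabla\phi_z-I|\le\frac12$. For a finite measure $\mu\le\nu$, put
$$
T_zu:=u\circ\phi_z,\qquad A_\mu u:=\int(T_zu-u)\,\mu(\dif z).
$$
By the chain rule and a change of variables, $T_z$ is bounded on each $H^k$, $k\ge0$, uniformly in $|z|<r$.

\subsection{Approximation by finitely many jumps}
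For $\eps\in(0,1)$, let $\nu_\eps$ be the restriction of $\nu$ to $\{\eps<|z|<1/\eps\}$. Let $L^\eps$ be the sum of the jumps of $L$ that lie in this set. Let $X^\eps$ and $P^\eps_t$ be the solution and the semigroup obtained when $L^\eps$ replaces $L$ in \eqref{sde}.

\begin{lemma}\label{approx}
For $f\in\cS$, the function $u_t:=P^\eps_tf$ is a $C^1$ curve in $\cS$ and satisfies
\begin{equation}\label{pde}
\p_tu=Du+A_{\nu_\eps}u.
\end{equation}
Moreover, $P^\eps_tf\to P_tf$ pointwise and boundedly as $\eps\to0$.
\end{lemma}

\begin{proof}
The flow of $b$ is bi-Lipschitz and its derivatives of positive order are bounded, locally uniformly in time. Hence it acts as a $C_0$-group, with generator extending $D|_{\cS}$, on the space with norm $\|(1+|x|^2)^{k/2}f\|_k$. The operator $A_{\nu_\eps}$ is bounded on this space. Expanding $P^\eps_tf$ according to the number of jumps gives the Dyson--Phillips series \cite[Section III.1]{EN} of the semigroup generated by $D+A_{\nu_\eps}$. The intersection of these spaces over $k$ is $\cS$, so the first assertion follows.

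If $r\le1$, It\^o's isometry and Gronwall's lemma give $\E|X_t-X^\eps_t|^2\le C_t\eps^{2-\alpha}$. If $\sigma$ is constant, Gronwall's lemma gives $|X_t-X^\eps_t|\le C_t\sup_{s\le t}|L_s-L^\eps_s|$, which tends to $0$ in probability.
\end{proof}

From now on, constants $C$ do not depend on $\eps$ or $f$.

\subsection{The energy inequality}
The symmetry of $\nu$ enters through the next lemma. We write $q(u):=q(u,u)$.

\begin{lemma}\label{form}
Let $q(u,v):=\la u,v\ra_k$ with $k\ge0$, or let $k=1$ and $q(u,v):=\la Zu,Zv\ra$ for a vector field $Z\in C_b^\infty$. For every finite symmetric measure $\mu\le\nu$ and every $u\in\cS$,
\begin{equation}\label{q}
2q(u,A_\mu u)+\int q(T_zu-u)\,\mu(\dif z)\le C\|u\|_k^2\int(1\wedge|z|^2)\,\mu(\dif z).
\end{equation}
The constant depends on $Z$ only through a bound for $\|Z\|_{C_b^2}$.
\end{lemma}

\begin{proof}
The chain rule and the substitution $y=\phi_z(x)$ give
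$$
q(T_zu)=\sum_{|\beta|,|\gamma|\le k}\int a_{\beta\gamma}(y,z)\,\p^\beta u(y)\,\p^\gamma u(y)\,\dif y .
$$
Each $a_{\beta\gamma}$ is a polynomial in $Z$, the derivatives of $\phi_z$ of positive order and $1/\det\nabla\phi_z$, all evaluated at $\phi_z^{-1}(y)$. Since $\p_z\phi_z^{-1}=-((\nabla\phi_z)^{-1}\sigma)\circ\phi_z^{-1}$, the functions $a_{\beta\gamma}$, $\p_za_{\beta\gamma}$ and $\p_z^2a_{\beta\gamma}$ are bounded on $\R^d\times\{|z|<r\}$. Therefore
$$
q(T_zu)+q(T_{-z}u)-2q(u)\le C(1\wedge|z|^2)\|u\|_k^2 .
$$
Now integrate the identity $2q(u,T_zu-u)+q(T_zu-u)=q(T_zu)-q(u)$ against the symmetric measure $\mu$.
\end{proof}

We have $2\la v,Dv\ra=-\la v,(\dv b)v\ra$, and $[\p^\beta,D]$ has order $|\beta|$ and bounded coefficients. So $\la u,Du\ra_k\le C\|u\|_k^2$. Together with \eqref{pde} and \eqref{q}, this gives for $u_t=P^\eps_tf$
$$
\frac{\dif}{\dif t}\|u_t\|_k^2+\int\|T_zu_t-u_t\|_k^2\,\nu_\eps(\dif z)\le C\|u_t\|_k^2 .
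$$
Consequently, for $0\le s\le t$ and every integer $k\ge0$,
\begin{equation}\label{en}
\|u_t\|_k\le\e^{C(t-s)}\|u_s\|_k,\qquad
\int_0^1\!\!\int\|T_zu_t-u_t\|_k^2\,\nu_\eps(\dif z)\,\dif t\le C\|f\|_k^2 .
\end{equation}

By Lemma~\ref{approx}, $P^\eps_tf\to P_tf$ in distributions, so Sobolev bounds pass to the limit. Thus
\begin{equation}\label{bdd}
\|P_tf\|_k\le C_k\|f\|_k,\qquad 0\le t\le1,\quad k\ge0.
\end{equation}

If $\sigma$ is constant, \eqref{bdd} holds for all $k\in\mathbb Z$. Indeed, $X_t-\sigma L_t$ is then the flow of the vector field $b(\cdot+\sigma L_t)$. So $X_t(\cdot)$ is a diffeomorphism, and for $t\le1$ each derivative of positive order of $X_t$ and $X_t^{-1}$ has a deterministic bound. For $f,g\in\cS$ and $k\ge0$ it follows that
$$
|\la P_tf,g\ra|=\big|\E\la f,(g\circ X_t^{-1})\det\nabla X_t^{-1}\ra\big|\le C\|f\|_{-k}\|g\|_k .
$$

We extend $P_t$ by continuity to all these spaces. For $k>d/2$ the extension is still given by $\E f(X_t(x))$, because $H^k\subset C_b$. Hence the semigroup property holds on $\cS$, and then on each $H^k$ by density.

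\section{A commutator estimate for the semigroup}\label{S3}

This section proves the following theorem. Estimates of this kind were obtained in \cite{Zh16,Zh17} by the Malliavin calculus.

\begin{theorem}\label{smooth}
Assume {\bf(H)}. For all $t>0$ and $k\in\N$, the operator $P_t$ is bounded from $L^2$ to $H^k$. If $\sigma$ is constant, it is bounded from $H^{-k}$ to $H^k$. The norms are locally bounded in $t>0$.
\end{theorem}

Fix $f\in\cS$ with $\|f\|=1$, and set $\lambda:=\|f\|_1\ge1$ and $u=u_t:=P^\eps_tf$. By \eqref{en},
\begin{equation}\label{apriori}
\|u_t\|\le C,\qquad\|u_t\|_1\le C\lambda,\qquad 0\le t\le1.
\end{equation}
Constants will not depend on $\lambda$. We begin with the directions of the noise.

\begin{lemma}\label{base}
Let $V$ be a column of $\sigma$. If $\eps<\frac12(r\wedge1)\lambda^{-1/2}$, then
$$
\int_0^1\|Vu_t\|^2\,\dif t\le C\lambda^{2-\alpha/2}.
$$
\end{lemma}

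\begin{proof}
Let $V$ be the $i$th column, and let $\delta:=(r\wedge1)\lambda^{-1/2}$. Fix a smooth probability density $\pi$ supported in $\{\frac12<|z|<1\}$, and put $\pi_\delta(z):=\delta^{-m}\pi(z/\delta)$. Then $\pi_\delta(z)\,\dif z\le C\delta^\alpha\nu_\eps(\dif z)$. Write
$$
Vu=V(u-T_zu)+(VT_zu-\p_{z_i}T_zu)+\p_{z_i}T_zu .
$$
The middle term equals $(\nabla u\circ\phi_z)\cdot(\nabla\phi_z-I)V$, so its norm is at most $C|z|\,\|u\|_1$. Integrate against $\pi_\delta$, and integrate the last term by parts in $z_i$. This gives
$$
\|Vu\|\le C\int\|T_zu-u\|_1\,\pi_\delta(z)\,\dif z+C\delta\|u\|_1+C\delta^{-1}\|u\| .
$$
By Jensen's inequality, \eqref{en} and \eqref{apriori},
$$
\int_0^1\|Vu_t\|^2\,\dif t\le C(\delta^\alpha\lambda^2+\delta^2\lambda^2+\delta^{-2})\le C\lambda^{2-\alpha/2}.\qedhere
$$
\end{proof}

The next lemma transfers a gain from a vector field to its bracket with the drift.

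\begin{lemma}\label{key}
Suppose that $V$, $W:=[D,V]$ and $W':=[D,W]$ belong to $C_b^\infty$. Let $j\in\N$, $a\in(0,1]$ and $a':=(2-\alpha)a/8$. Then
$$
\int_0^1t^{j-1}\|Vu_t\|^2\,\dif t\le C\lambda^{2-2a}
\quad\Longrightarrow\quad
\int_0^1t^{j}\|Wu_t\|^2\,\dif t\le C'\lambda^{2-2a'} .
$$
\end{lemma}

\begin{proof}
Set
$$
\delta:=\lambda^{-a/2},\qquad\theta:=\delta^{1-\alpha/2}=\lambda^{-2a'},\qquad Z:=V+\theta W .
$$
Let $\mu$ be the restriction of $\nu_\eps$ to $\{|z|\le\delta\}$, and let $g:=A_{\nu_\eps-\mu}u$. By \eqref{pde},
$$
\frac12\frac{\dif}{\dif t}\|Zu\|^2=\la Zu,ZDu\ra+\la Zu,ZA_\mu u\ra+\la Zu,Zg\ra .
$$
We estimate the three terms for $t\le1$, using \eqref{apriori} throughout.

\medskip\noindent\textbf{(1)} \emph{The drift.} Since $ZD=DZ-W-\theta W'$,
\begin{align*}
\la Zu,ZDu\ra&=-\tfrac12\la Zu,(\dv b)Zu\ra-\la Vu+\theta Wu,\,Wu+\theta W'u\ra\\
&\le-\theta\|Wu\|^2+C\lambda\|Vu\|+C\theta^2\lambda^2 .
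\end{align*}

\noindent\textbf{(2)} \emph{The small jumps.} By Lemma~\ref{form}, dropping the nonnegative integral on the left of \eqref{q},
$$
\la Zu,ZA_\mu u\ra\le C\delta^{2-\alpha}\lambda^2=C\theta^2\lambda^2 .
$$

\noindent\textbf{(3)} \emph{The large jumps.} The mass of $\nu_\eps-\mu$ is at most $C\delta^{-\alpha}$. Hence $\|g\|\le C\delta^{-\alpha}$ and $\|g\|_1\le C\delta^{-\alpha}\lambda$. Integration by parts gives
$$
\la Zu,Zg\ra=\la Vu,(V+2\theta W)g\ra+\theta\la(V^*W-W^*V)u,g\ra+\theta^2\la Wu,Wg\ra .
$$
The first term is at most $C\delta^{-\alpha}\lambda\|Vu\|$. The operator
$$
V^*W-W^*V=[W,V]-(\dv V)W+(\dv W)V
$$
has order one, so the second term is at most $C\delta^{-\alpha}\lambda$. The third is at most $C\theta^2\lambda^2$, by Lemma~\ref{form} applied to the field $W$ and the measure $\nu_\eps-\mu$.

\medskip\noindent\textbf{(4)} Adding the three estimates, we get
$$
\theta\|Wu\|^2+\frac12\frac{\dif}{\dif t}\|Zu\|^2\le C\theta^2\lambda^2+C\delta^{-\alpha}\lambda\,(\|Vu\|+1).
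$$
Multiply by $t^j$ and integrate over $[0,1]$, using integration by parts on the left and Cauchy--Schwarz on the right. The hypothesis and $a\le1$ give
$$
\theta\int_0^1t^j\|Wu\|^2\,\dif t\le\frac j2\int_0^1t^{j-1}\|Zu\|^2\,\dif t+C\theta^2\lambda^2+C\delta^{-\alpha}\lambda^{2-a}.
$$
The integral on the right is at most $C\lambda^{2-2a}+C\theta^2\lambda^2$. Finally, $\lambda^{-2a}\le\delta^{-\alpha}\lambda^{-a}=\theta^2$. So the whole right side is at most $C\theta^2\lambda^2$, and we divide by $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
\textbf{(1)} \emph{A small gain.} Put $a_j:=\frac\alpha4\big(\frac{2-\alpha}8\big)^{j-1}$ and $a:=a_{j_0}$, and let $\eps$ be as in Lemma~\ref{base}. By Lemmas~\ref{base} and~\ref{key}, every column $V$ of $B_j$ with $j\le j_0$ satisfies
$$
\int_0^1s^{j-1}\|Vu_s\|^2\,\dif s\le C\lambda^{2-2a_j}.
$$
Sum these bounds and apply \eqref{UH} with $\xi=\nabla u_s(x)$. Using also \eqref{en} and \eqref{apriori}, we obtain for $t\le1$
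$$
t^{j_0}\|u_t\|_1^2\le C\int_0^ts^{j_0-1}\|u_s\|_1^2\,\dif s\le C\lambda^{2-2a}.
$$
Let $\eps\to0$. By homogeneity and density,
\begin{equation}\label{gain}
\|P_tf\|_1\le Ct^{-j_0/2}\|f\|_1^{1-a}\|f\|^a,\qquad f\in H^1,\quad0<t\le1.
\end{equation}

\noindent\textbf{(2)} \emph{One derivative.} Let $N:=j_0/(2a)$. For $f\in H^1$, the number $M:=\sup_{0<t\le1}t^N\|P_tf\|_1$ is finite by \eqref{bdd}. Apply \eqref{gain} to $P_{t/2}f$ at time $t/2$. Since $j_0/2+N(1-a)=N$, we find $M\le CM^{1-a}\|f\|^a$. Hence
\begin{equation}\label{one}
\|P_tf\|_1\le Ct^{-N}\|f\|,\qquad0<t\le1 .
\end{equation}

\noindent\textbf{(3)} \emph{All derivatives.} Recall that an operator bounded from $H^{s_0}$ to $H^{s_0'}$ and from $H^{s_1}$ to $H^{s_1'}$ is bounded from $H^{(s_0+s_1)/2}$ to $H^{(s_0'+s_1')/2}$. Up to a constant, its norm there is at most the geometric mean of the two norms \cite[Theorems 4.1.2 and 6.4.5]{BL}. So \eqref{bdd} and \eqref{one} give
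$$
\|P_tf\|_{(k+1)/2}\le C_kt^{-N/2}\|f\|_{k/2},\qquad0<t\le1,
$$
for all integers $k\ge0$, and for all $k\in\mathbb Z$ if $\sigma$ is constant. The theorem follows on writing $P_t=(P_{t/n})^n$ with $n$ large.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We return to equation \eqref{sde} under the hypotheses of Theorem~\ref{T1}. Let $p_t(x)$ be the law of $X_t(x)$, and let $\|\cdot\|_\var$ be the total variation norm.

\begin{lemma}\label{loc}
Let $R>0$. For each $h\in(0,1]$ there are probability densities $\tilde\rho_h(x,\cdot)$, continuous in $x$ with values in $L^1$, such that
$$
\|p_h(x)-\tilde\rho_h(x,y)\,\dif y\|_\var\le C_Rh\qquad\text{for }|x|\le R .
$$
\end{lemma}

\begin{proof}
We add a nondegenerate noise outside a ball. Let $L'$ be the symmetric pure jump L\'evy process in $\R^{2d}$ with L\'evy measure $|z|^{-2d-\alpha}\dif z$. Its first $d$ coordinates form an isotropic $\alpha$-stable process. So we may take $L=c\,(L'^{\,1},\dots,L'^{\,d})$ for a suitable $c>0$.

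Choose $\chi\in C_c^\infty$ equal to $1$ on $\{|x|\le R+3\}$. Choose a smooth $\eta$ equal to $0$ on $\{|x|\le R+1\}$ and to $1$ on $\{|x|\ge R+2\}$. Define
$$
\tilde b:=\chi b,\qquad\tilde\sigma:=[\,c\chi\sigma,\ \eta I\,]\in\R^{d\times2d}.
$$
Both belong to $C_b^\infty$. On $\{|x|\le R+2\}$, the first $d$ columns of the $j$th bracket matrix of $(\tilde b,\tilde\sigma)$ are those of $cB_j$. There \eqref{UH} follows from \eqref{rank} by compactness, since the rank condition is open. Elsewhere $\tilde\sigma$ contains the identity matrix. Hence {\bf(H)} holds for $(\tilde b,\tilde\sigma)$ with $m=2d$ and $r$ small.

Let $\tilde X$ be the corresponding solution, driven by $L'$ with its jumps of size at least $r$ removed, and let $\tilde P_t$ be its semigroup. Let $|x|\le R$. By pathwise uniqueness, $X_h(x)=\tilde X_h(x)$ unless one of those jumps occurs in $[0,h]$ or $\sup_{s\le h}|\tilde X_s(x)-x|\ge1$. Each of these events has probability at most $C_Rh$, the second by Doob's $L^2$ inequality.

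By Theorem~\ref{smooth} and Sobolev embedding, $\|\tilde P_hf\|_{C_b^1}\le C_{R,h}\|f\|$ for $f\in\cS$. By duality, $\tilde X_h(x)$ has a density $\tilde\rho_h(x,\cdot)\in L^2$, which is Lipschitz in $x$ with values in $L^2$. For probability densities, convergence in $L^2$ implies convergence in $L^1$, by Scheff\'e's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{(1)} \emph{Existence of the density.} Let $E$ be a Borel set of Lebesgue measure zero. By the Markov property at time $t-h$ and Lemma~\ref{loc},
$$
\Prob(X_t(x)\in E)\le C_Rh+\Prob\Big(\sup_{s\le t}|X_s(x)|>R\Big).
$$
Letting $h\to0$ and then $R\to\infty$ shows that $p_t(x)$ has a density $\rho_t(x,\cdot)$.

\medskip\noindent\textbf{(2)} \emph{Continuity in $x$.} By the Markov property, $\|p_t(x')-p_t(x)\|_\var$ is nonincreasing in $t$. So for $|x|<R$, $t_0>0$ and $h\le t_0\wedge1$, Lemma~\ref{loc} gives
$$
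\limsup_{x'\to x}\,\sup_{t\ge t_0}\|p_t(x')-p_t(x)\|_\var\le2C_Rh .
$$
As $h$ is arbitrary, $p_t$ is continuous in $x$, uniformly in $t\ge t_0$.

\medskip\noindent\textbf{(3)} \emph{Continuity in $t$.} Fix $h\in(0,t)$. For $s>h$,
$$
\|p_s(x)-p_t(x)\|_\var\le\E\,\|p_h(X_{s-h}(x))-p_h(X_{t-h}(x))\|_\var .
$$
Almost surely $X$ does not jump at time $t-h$. By step (2) and dominated convergence, the right side tends to $0$ as $s\to t$. Together with step (2), this proves joint continuity, and the strong Feller property follows.

\medskip\noindent\textbf{(4)} \emph{The equation.} By It\^o's formula, $f(X_t)-\int_0^t\cL f(X_s)\,\dif s$ is a local martingale. Under the proviso, $\int_0^T|\cL f(X_s)|\,\dif s$ is integrable for each $T$, so it is a martingale. The right side of \eqref{fwd} is continuous in $t>0$, by step (3), the local boundedness of $\cL f$ and the uniform convergence of the integral. Taking expectations and differentiating gives \eqref{fwd}.
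\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{Smoothness of the kernel}
Under either set of hypotheses in Theorem~\ref{T2}, {\bf(H)} holds with $m=d$ and $r=\infty$.

\medskip\noindent\textbf{(1)} Define $\rho_t(x,y):=(P_t\delta_y)(x)$. If $k>n+d/2$, the map $y\mapsto\delta_y\in H^{-k}$ is of class $C^n$ with bounded derivatives, and $H^k\subset C_b^n$. So Theorem~\ref{smooth} gives (i), with bounds that are locally uniform in $t>0$. For $f\in\cS$ we have $f=\int f(y)\delta_y\,\dif y$ in $H^{-k}$, and therefore
$$
P_tf(x)=\int\rho_t(x,y)f(y)\,\dif y .
$$
Thus $\rho_t(x,\cdot)$ is the density of $X_t(x)$. The initial condition in (ii) holds because $X_t(x)\to x$ as $t\downarrow0$.

\medskip\noindent\textbf{(2)} Let $g\in\cS$. By \eqref{en}, the functions $P^\eps_sg$ are bounded in $C_b^3$, uniformly in $\eps$ and in $s\le t$. So they converge to $P_sg$ locally uniformly, together with two derivatives. In the integrated form of \eqref{pde}, write $A_{\nu_\eps}=\frac12\int(T_z+T_{-z}-2)\,\nu_\eps(\dif z)$ and let $\eps\to0$. Dominated convergence gives
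$$
P_tg(x)-g(x)=\int_0^t\cL P_sg(x)\,\dif s .
$$
By density this holds for $g\in H^k$ with $k>2+d/2$. Taking $g=P_{t_0}\delta_y$, we get
\begin{equation}\label{bwd}
\rho_t(x,y)-\rho_{t_0}(x,y)=\int_{t_0}^t\cL\rho_s(\cdot,y)(x)\,\dif s,\qquad0<t_0<t.
\end{equation}
In particular $\rho$ is continuous in $t$. By the bounds of step (1), so are its derivatives in $x$, and hence so is the integrand. This proves (ii).

\medskip\noindent\textbf{(3)} Let $b\in C_b^\infty$. Then $\cL$, acting in $x$, is bounded from $C_b^{n+2}(\R^{2d})$ to $C_b^n(\R^{2d})$ for every $n$. By \eqref{bwd}, the curve $t\mapsto\rho_t$ is locally Lipschitz in each $C_b^n(\R^{2d})$. Applying \eqref{bwd} repeatedly shows that it is smooth, with $\p_t^l\rho_t=\cL^l\rho_t$ for all $l$. This proves (iii).\qed

\subsection{Two examples with unbounded drift}
The following examples justify Remark~\ref{R2} and are not used in the proofs. In both, $d=2$, $\sigma=\mathrm{diag}(1,0)$ and $\nabla b\in C_b^\infty$.

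\begin{example}\label{E1}
Let $b(x)=(x_1,\varphi(x_1))$, where $\varphi(s):=-\int_s^\infty v^{-1}\sin v\,\dif v$. With $s=x_1$, the first columns of $B_1,\dots,B_4$ are
$$
(1,0),\quad(-1,-\varphi'),\quad(1,\varphi'-s\varphi''),\quad(-1,-\varphi'-s^2\varphi''').
$$
The vectors $(1,0)$, $(0,s^{-1}\sin s)$, $(0,\cos s)$ and $(0,s\sin s)$ are linear combinations of these with constant coefficients. Hence \eqref{UH} holds with $j_0=4$.

Let $Y_t:=\int_0^t\e^{t-s}\,\dif L^1_s$. For the starting point $(R,0)$,
$$
X_t-(\e^tR,0)=\Big(Y_t,\int_0^t\varphi(\e^sR+Y_s)\,\dif s\Big)\longrightarrow(Y_t,0)\quad\text{a.s. as }R\to\infty .
$$
The limit law is singular, so $\rho_t$ cannot be bounded on $\R^2\times\R^2$.
\end{example}

\begin{example}\label{E2}
Let $\alpha=1$ and $b(x)=(-x_2,x_1)$. The $B_j$ are constant, and \eqref{UH} holds with $j_0=2$. The characteristic function of $X_t(0)$ is $\exp\big(-c\int_0^t|\xi_1\cos s+\xi_2\sin s|\,\dif s\big)$. For small $w\in\R$, Fourier inversion in polar coordinates gives
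$$
\rho_{\pi+2w}(0,0)=c'\int_0^{\pi/2}(2+G)^{-2}\,\dif\psi,\qquad G:=\int_{\psi-w}^{\psi+w}|\sin s|\,\dif s .
$$
For $\psi\ge|w|$, the function $G$ equals $G_0:=2\sin\psi\sin w$. For $\psi\le|w|$, it equals $2\,\mathrm{sgn}(w)(1-\cos\psi\cos w)$. On the latter interval $G$ and $G_0$ are $O(w^2)$, and
$$
\int_0^{|w|}(G-G_0)\,\dif\psi=2(w-\sin w),\qquad
\int_0^{|w|}(G^2-G_0^2)\,\dif\psi=\tfrac8{15}|w|^5+O(|w|^7).
$$
Expanding $(2+G)^{-2}$ to second order, we obtain
$$
\frac{\rho_{\pi+2w}(0,0)}{c'}=\int_0^{\pi/2}(2+G_0)^{-2}\,\dif\psi-\frac{w-\sin w}2+\frac{|w|^5}{10}+O(|w|^7).
$$
The first two terms are analytic in $w$. Hence $t\mapsto\rho_t(0,0)$ is not smooth at $t=\pi$.
\end{example}

\end{document}
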